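# Linear coding speeds up random access by a factor of 4/π, and no more

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random-access problem for DNA storage, $k$ symbols are encoded by a linear code, and encoded symbols are read at random with replacement. Let $\tau_i$ be the number of reads needed to recover the $i$-th symbol. We prove that
$$\sum_{i=1}^k \frac1{\mathbb E\tau_i}\le \frac4\pi$$
for every linear code, field and sampling distribution, and that the constant $4/\pi$ is best possible over every field. In particular, the average recovery time is at least $\pi k/4$. This raises the general lower bound from about $0.5k$ to $0.7853k$, within $0.2\%$ of the best known construction. For the average recovery time, we also show that $\pi/4$ cannot be approached. Finally, we determine the sharp constants for files of any size and disprove the conjectured hyperbolic bound for two files.

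## 1. Introduction

### 1.1 The problem

Let $\mathbb F$ be a field. A **scheme** is a finitely supported probability distribution $p$ on $\mathbb F^k$ whose support spans $\mathbb F^k$. Equivalently, it is a generator matrix together with a sampling distribution on its columns. Reads are independent samples from $p$.

Let $\tau_i$ be the number of reads until their span contains the standard basis vector $e_i$, and put
$$T_{\max}=\max_i\mathbb E\tau_i,\qquad T_{\rm ave}=\frac1k\sum_i\mathbb E\tau_i .$$
Uncoded storage gives $T_{\max}=k$. The basic question, posed by Bar-Lev, Sabary, Gabrys and Yaakobi [1], is how much coding can save.

More generally, let $\mathbb F^k=F_1\oplus\dots\oplus F_m$ be a decomposition into **files** of dimensions $s_1,\dots,s_m\ge1$. Then $\tau_j$ denotes the number of reads until their span contains $F_j$. Single symbols are the case $F_j=\langle e_j\rangle$.

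### 1.2 Previous results

*Constructions.* Systematic MDS codes under uniform sampling have $T_{\max}=k$ [1, 2]. Boruchovsky et al. [3] achieved $T_{\max}/k\to\pi^2/12\approx0.8225$. Columns of weight one and two achieve about $0.7939$ [5, 6], and Cao and Kiah [7] give the finite-length analysis of that construction. The best known constant is about $0.7869$. Hofmeister, Bitar and Yaakobi [5] obtained it by numerically optimizing LT codes [12].

*Lower bounds for symmetric codes.* The asymptotic bound $\pi/4\approx0.7854$ was proved in [5] for binary fully symmetric codes under peeling decoding. Bar-Lev, Elishco and Gabrys [6] extended it to optimal decoding, for ensembles with uniformly random supports, independent coefficients and bounded column weights.

*Lower bounds for all codes.* The bound $T_{\max}\ge(k+1)/2$ is from [1], and refinements depending on the code length appear in [1, 4]. To my knowledge, no bound valid for all lengths had a leading constant above $1/2$.

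*Files.* Bar-Lev [8] conjectured the *hyperbolic bound*
$$\frac{s_1}{\mathbb E\tau_1}+\frac{s_2}{\mathbb E\tau_2}\le1$$
for two files with $\max(s_1,s_2)\ge2$. Vlachos and Bar-Lev [9] proved it for systematic codes in which at most $(k-2)/2$ columns mix the two files. They asked for the right analogue for several files and for nonuniform sampling.

### 1.3 New results

Define
$$\kappa_s=\left(\frac{\Gamma(s+\frac12)}{\Gamma(s)}\right)^2,\qquad\text{so that }\ \kappa_1=\frac\pi4,\quad \kappa_2=\frac{9\pi}{16}.$$
We have $\kappa_s>s-\frac14$. Indeed, $\kappa_{s+1}/\kappa_s=(1+\frac1{2s})^2<(s+\frac34)/(s-\frac14)$, so $\kappa_s/(s-\frac14)$ decreases, and its limit is $1$.

**Theorem 1 (converse).** For every field, every scheme and every decomposition into files,
$$\sum_{j=1}^m\frac{\kappa_{s_j}}{\mathbb E\tau_j}\le1 .$$
In particular, for single symbols,
$$\sum_{i=1}^k\frac1{\mathbb E\tau_i}\le\frac4\pi\qquad\text{and}\qquad T_{\max}\ge T_{\rm ave}\ge\frac{\pi k}{4}.$$

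**Theorem 2 (sharpness).** Let $s\le M\le|\mathbb F|$ be positive integers, and put $\eta=1-(s-1)/M$. For every $m\ge2$ there is an explicit scheme over $\mathbb F$, with $m$ files of dimension $s$, such that
$$\mathbb E\tau_j\le \frac{\kappa_s}{\eta}\,j\,\ln(1+2m)\left(1+C_s\Big(j^{-1/4}+\frac jm\Big)\right)\qquad(1\le j\le m).\tag{1}$$
Here $C_s$ depends only on $s$. Consequently,
$$\sum_{j=1}^m\frac{\kappa_s}{\mathbb E\tau_j}\ge\eta\,\big(1-O_s(1/\ln m)\big).$$

For $s=1$ we have $\eta=1$. Hence, **over every field**,
$$\lim_{k\to\infty}\ \sup_p\ \sum_{i=1}^k\frac1{\mathbb E\tau_i}=\frac4\pi ,$$
whereas this sum equals $1$ for every uncoded scheme. Over large fields, none of the constants $\kappa_s$ can be increased.

The scheme in Theorem 2 gives different symbols very different recovery times. The next result shows that unequal times are necessary to approach $4/\pi$.

**Theorem 3 (strictness).** There is an absolute constant $\delta>0$ such that $T_{\rm ave}\ge(\pi/4+\delta)k$ for every $k$, every field and every scheme.

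Finally, $\kappa_s$ cannot be replaced by $s$, even for two files.

**Theorem 4.** For all $s_1,s_2\ge1$ and every sufficiently large field, there is a systematic generator matrix for which uniform sampling gives $s_1/\mathbb E\tau_1+s_2/\mathbb E\tau_2>1$. Thus the conjecture of [8] is false.

Theorems 1 and 2 have three immediate consequences.

1. **Coding gains at most $4/\pi$.** Given any scheme, consider the uncoded scheme with $p(e_i)\propto1/\mathbb E\tau_i$. It is at most $4/\pi$ times slower on every symbol simultaneously, and this factor is optimal.

2. **Arbitrary demands.** Suppose symbol $i$ is requested with probability $d_i$. By Theorem 1 and Cauchy–Schwarz,
$$\sum_i d_i\,\mathbb E\tau_i\ge\frac\pi4\Big(\sum_i\sqrt{d_i}\Big)^2 .$$
The optimal uncoded cost is $(\sum_i\sqrt{d_i})^2$. For $d_i\propto i^{-2}$, estimate (1) matches the lower bound up to a factor $1+o(1)$.

3. **Large files gain almost nothing.** If all files have dimension $s$, their average recovery time exceeds $k(1-\frac1{4s})$.

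The converse rests on a fact from auction theory, due to Dughmi, Roughgarden and Yan [10]: the expected rank of a Poisson sample is jointly concave in the sampling rates. We take the tangent plane at an arbitrary code and evaluate it at uncoded storage. This comparison requires no symmetry or sparsity.

## 2. Poisson sampling and concavity

Let $\mu$ be a finitely supported nonnegative measure on $\mathbb F^k$, with total mass $|\mu|$. Let each vector $v$ arrive according to an independent Poisson process of rate $\mu(v)$. Write $V_t$ for the span of the arrivals up to time $t$, and put
$$T_j=\inf\{t:F_j\subseteq V_t\}.$$
Successive arrivals are independent samples from $\mu/|\mu|$, and they are independent of the interarrival times. So if $\mu/|\mu|$ is a scheme, its recovery times satisfy
$$\mathbb E\tau_j=|\mu|\,\mathbb ET_j .\tag{2}$$
This is the Laplace–Borel formula of [7].

Requiring uniform sampling does not change any of our optimal constants. If $p'\ge(1-\varepsilon)p$, then (2) and the obvious coupling give $\mathbb E\tau_j(p')\le\mathbb E\tau_j(p)/(1-\varepsilon)$. We may choose $p'$ rational and realize it by repeating columns.

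Let $V(\mu)$ be the span at time $1$. It is the span of a random set that contains each $v$ independently with probability $1-e^{-\mu(v)}$. Define
$$\rho(\mu)=\mathbb E\dim V(\mu).$$

**Lemma 5 (see [10]).** Regard $\rho$ as a function of the weights on any fixed finite set of vectors. Then $\partial_v\rho(\mu)=\Pr(v\notin V(\mu))$, and $\rho$ is concave.

*Proof.* Write $V=V(\mu)$. For any function $h$ on subspaces, conditioning on whether $v$ is sampled gives
$$\partial_v\,\mathbb E\,h(V)=\mathbb E\big[h(V+\langle v\rangle)-h(V)\big].$$
Taking $h=\dim$ proves the first claim. Applying the identity again gives, for all $v$ and $w$, including $v=w$,
$$\partial_w\partial_v\rho=-\Pr\big(v\notin V,\ v\in V+\langle w\rangle\big).$$
This event says that the images of $v$ and $w$ span the same line of $\mathbb F^k/V$. Hence, for real numbers $a_v$,
$$\sum_{v,w}a_va_w\,\partial_v\partial_w\rho=-\,\mathbb E\sum_{\ell}\Big(\sum_{v\text{ spans }\ell}a_v\Big)^2\le0,$$
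where $\ell$ runs over the lines of $\mathbb F^k/V$. ∎

A list of $M\ge s$ vectors in an $s$-dimensional space is **in general position** if any $s$ of its entries form a basis. Such a list exists when $M\le|\mathbb F|$: take $(1,a,\dots,a^{s-1})$ for $M$ distinct values of $a$. For $s=1$ the entries coincide, and weights assigned to equal entries are added.

## 3. The converse

Fix a scheme $p$ and take $\mu=p$, so that $\mathbb E\tau_j=\mathbb ET_j$. Put
$$r(t)=\rho(tp),\qquad g(t)=r(t)-t\,r'(t).$$
Since $r$ is concave and $r(0)=0$, we have $g\ge0$. Also $g(t)/t^2=-(r(t)/t)'$ and $0\le r(t)\le\min(t,k)$. Therefore
$$\int_t^\infty\frac{g(x)}{x^2}\,dx=\frac{r(t)}t,\qquad \int_0^\infty\frac{g(x)}{x^2}\,dx\le1 .\tag{3}$$

Let $\Lambda_j$ be a sum of $s_j$ independent exponential variables of mean one. Then $\mathbb E\sqrt{\Lambda_j}=\sqrt{\kappa_{s_j}}$.

**Lemma 6.** For all $t>0$ and $\beta_1,\dots,\beta_m\ge0$,
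$$\sum_{j}\Big(\mathbb E\min(\Lambda_j,\beta_j)-\beta_j\Pr(T_j>t)\Big)\le g(t).$$

*Proof.* Extending the field changes neither ranks nor recovery times, so assume $\mathbb F$ is infinite. In each $F_j$, choose $M$ vectors in general position and give each of them weight $\beta_j/M$. Call the resulting measure $\nu$.

By Lemma 5, $\rho$ lies below its tangent plane at $tp$. Thus
$$\rho(\nu)\le\rho(tp)+\sum_v\big(\nu(v)-tp(v)\big)\Pr(v\notin V_t)=g(t)+\sum_v\nu(v)\Pr(v\notin V_t).$$
If $v\in F_j$ and $v\notin V_t$, then $T_j>t$. So the last sum is at most $\sum_j\beta_j\Pr(T_j>t)$.

Because the sum of the files is direct,
$$\rho(\nu)=\sum_j\mathbb E\min\big(s_j,\operatorname{Bin}(M,1-e^{-\beta_j/M})\big)\ \longrightarrow\ \sum_j\mathbb E\min\big(s_j,\operatorname{Poi}(\beta_j)\big)$$
as $M\to\infty$. Finally, $\mathbb E\min(s_j,\operatorname{Poi}(\beta))=\mathbb E\min(\Lambda_j,\beta)$. Indeed, both sides vanish at $\beta=0$, and both have derivative $\Pr(\operatorname{Poi}(\beta)<s_j)=\Pr(\Lambda_j>\beta)$. ∎

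The lemma constrains the whole distribution of the recovery times.

**Proposition 7.** Let $q_j$ and $Q_j$ be the quantile functions of $\Lambda_j$ and $T_j$. Then
$$\sum_{j=1}^m\int_0^1\frac{q_j(z)}{Q_j(z)}\,dz\le1 .$$

*Proof.* The law of $T_j$ is a mixture of gamma laws, so its distribution function is continuous and strictly increasing on $(0,\infty)$. Couple the variables by $\Lambda_j=q_j(Z)$ and $T_j=Q_j(Z)$, with $Z$ uniform on $(0,1)$.

Given $t>0$, choose $\beta_j$ so that $\{\Lambda_j>\beta_j\}=\{T_j>t\}$. Lemma 6 becomes
$$\sum_j\mathbb E\big[\Lambda_j\mathbf 1\{T_j\le t\}\big]\le g(t).$$
Integrating against $dt/t^2$ and using (3) gives $\sum_j\mathbb E[\Lambda_j/T_j]\le1$. ∎

**Proof of Theorem 1.** In the same coupling, Cauchy–Schwarz gives
$$\kappa_{s_j}=\big(\mathbb E\sqrt{\Lambda_j}\big)^2\le\mathbb E[\Lambda_j/T_j]\cdot\mathbb ET_j .$$
Divide by $\mathbb ET_j=\mathbb E\tau_j$, sum over $j$, and apply Proposition 7. The bound on $T_{\rm ave}$ follows because the arithmetic mean is at least the harmonic mean. ∎

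For single symbols, $q_j(z)=-\ln(1-z)$, and the last Cauchy–Schwarz step is the one used in [5, 6]. There it is applied to an explicit limiting profile of a symmetric ensemble. Proposition 7 supplies the required normalization for every code.

## 4. A matching construction

We prove Theorem 2. In this section, $C$ denotes constants depending only on $s$, and $[m]=\{1,\dots,m\}$.

### 4.1 The scheme

Put $c_j=j^{-2}$ and $c(U)=\sum_{j\in U}c_j$. In each file, fix a list of $M$ vectors in general position. For each nonempty $S\subseteq[m]$, reads of **type** $S$ arrive at rate
$$\omega(S)=\int_0^\infty\ \prod_{j\in S}\big(1-e^{-\gamma c_j}\big)\prod_{j\in[m]\setminus S}e^{-\gamma c_j}\ \ e^{-\gamma/m}\,\frac{d\gamma}\gamma .$$
A read of type $S$ is $\sum_{j\in S}v_j$, where the $v_j$ are independent uniform entries of the respective lists. For $s=1$ it is simply $\sum_{j\in S}e_j$.

Informally, a read picks a scale $\gamma$ that is roughly log-uniform, and then includes file $j$ with probability $1-e^{-\gamma/j^2}$.

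We use Frullani's formula $\int_0^\infty(e^{-a\gamma}-e^{-b\gamma})\,d\gamma/\gamma=\ln(b/a)$. It shows that the total rate is
$$|\mu|=\ln\big(1+m\,c([m])\big)\le\ln(1+2m).\tag{4}$$
It also shows that, for $j\in U\subseteq[m]$, the types meeting $U$ exactly in $\{j\}$ have total rate
$$a_j(U):=\sum_{S:\,S\cap U=\{j\}}\omega(S)=-\ln\Big(1-\frac{c_j}{c(U)+1/m}\Big)\ \ge\ \frac{c_j}{c(U)+1/m}.\tag{5}$$

### 4.2 Peeling and independent thresholds

Fix $t>0$ and consider the reads received by time $t$. Start with $U_0=[m]$. In round $n$, call a type $S$ *available* to $j\in U_n$ if $S\cap U_n=\{j\}$. Form $U_{n+1}$ by deleting every $j$ for which the $F_j$-components of the reads available to $j$ span $F_j$.

By induction, every deleted file lies in $V_t$. The sets $U_n$ stabilize at some set $U$, and
$$\Pr(T_j>t)\le\Pr(j\in U).\tag{6}$$

We now represent this process by independent thresholds, in the manner of Sellke's construction for epidemics [11]. Give each file an independent rate-one Poisson stream of uniform entries from its list. Let $\Theta_j$ be the time at which the $j$-th stream spans $F_j$. We claim that $(U_n)$ has the same law as the recursion
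$$U_0=[m],\qquad U_{n+1}=\{j\in U_n:\ \Theta_j>t\,a_j(U_n)\}.\tag{7}$$

To see this, reveal the reads of a type only when that type first becomes available. A type available to $j$ in round $n$ contains $j$, so it has never been available to another file. It also stays available to $j$ until $j$ is deleted.

Hence, given the past, the reads newly available to the files $j\in U_n$ form independent Poisson samples. Their means are $t\,(a_j(U_n)-a_j(U_{n-1}))$, with the subtracted term omitted for $n=0$. Their $F_j$-components are independent uniform list entries. Reading the $j$-th stream up to time $t\,a_j(U_n)$ produces exactly the same conditional laws. This proves the claim, and we work with (7) from now on.

A proper subspace of $F_j$ contains at most $s-1$ list entries. So, until it spans $F_j$, each stream gains dimension at rate at least $\eta$. We may therefore couple
$$\eta\,\Theta_j\le G_j^2,$$
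where $G_1,G_2,\dots$ are independent copies of a variable $G>0$ whose square is a sum of $s$ independent mean-one exponentials. Note that $(\mathbb EG)^2=\kappa_s$ and $\mathbb EG^2=s$.

Define $x>0$ by
$$x^2=\frac{\eta t}{c(U)+1/m}.$$
By (5) and (7), every $l\in U$ satisfies $G_l^2>\eta t\,a_l(U)\ge x^2/l^2$, that is, $lG_l>x$. Put
$$\Psi_j(y)=y^2\sum_{l\ge1,\ l\ne j}l^{-2}\,\mathbf 1\{lG_l>y\}.$$
If $j\in U$, then $x<jG_j$, and so
$$\eta t=\frac{x^2}m+x^2\sum_{l\in U}l^{-2}\ \le\ \frac{j^2G_j^2}{m}+G_j^2+\sup_{0<y\le jG_j}\Psi_j(y)\ =:\ Y_j .$$
The law of $Y_j$ does not depend on $t$. By (6), $\Pr(T_j>t)\le\Pr(Y_j\ge\eta t)$ for every $t$. Integrating gives
$$\eta\,\mathbb ET_j\le\mathbb EY_j .\tag{8}$$

### 4.3 Estimating the supremum

**Lemma 8.** Let $\Psi(y)=y^2\sum_{l\ge1}l^{-2}\mathbf 1\{lG_l>y\}$. For all $X>0$,
$$\mathbb E\sup_{0<y\le X}\Psi(y)\le X\,\mathbb EG+C\,(1+X^{3/4}).$$

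*Proof.* For $a>0$ and $b>1$, we have $\sum_{l>a}l^{-b}\le a^{1-b}/(b-1)+a^{-b}$. Taking $a=y/G$ and $b=2,4$ gives
$$\mathbb E\Psi(y)\le y\,\mathbb EG+\mathbb EG^2,$$
$$\operatorname{Var}\Psi(y)\le y^4\sum_l l^{-4}\Pr(lG>y)\le \tfrac13\,y\,\mathbb EG^3+\mathbb EG^4 .$$

For $y\le1$ we have $\Psi(y)\le2$. For $1\le y\le X$, let $i=\lfloor\sqrt y\rfloor$ and $D_i=\Psi(i^2)-\mathbb E\Psi(i^2)$. The function $\Psi(y)/y^2$ is nonincreasing, and $(1+1/i)^4\le1+15/i\le16$. Hence
$$\Psi(y)\le(1+1/i)^4\,\Psi(i^2)\le X\,\mathbb EG+C\sqrt X+16\,|D_i| .$$
Finally,
$$\mathbb E\max_{i\le\sqrt X}|D_i|\le\Big(\sum_{i\le\sqrt X}\operatorname{Var}\Psi(i^2)\Big)^{1/2}\le C\,X^{3/4}.\qquad∎$$

**Proof of Theorem 2.** The function $\Psi_j$ is independent of $G_j$. Since $\Psi_j\le\Psi$, it obeys the bound of Lemma 8. Conditioning on $G_j$ in (8) gives
$$\eta\,\mathbb ET_j\le\frac{sj^2}m+s+j\,(\mathbb EG)^2+C\,j^{3/4}\le\kappa_s\,j\,\Big(1+C\big(j^{-1/4}+j/m\big)\Big).$$
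Together with (2) and (4), this proves (1). Using $1/(1+y)\ge1-y$, we obtain
$$\sum_{j=1}^m\frac{\kappa_s}{\mathbb E\tau_j}\ge\frac{\eta}{\ln(1+2m)}\sum_{j=1}^m\Big(\frac1j-\frac{C}{j^{5/4}}-\frac Cm\Big)\ge\eta\,\frac{\ln m-C}{\ln(1+2m)} .\qquad∎$$

## 5. The average time stays away from πk/4

We prove Theorem 3. The idea is that near-equality would force the reads to behave like columns of weight $3/2$, which a dimension count forbids.

Fix a scheme $p$ with single-symbol files, and rescale time by setting $W_t=V_{kt}$. For $A\subseteq[k]$, let $\mathbb F^A$ be the span of $\{e_i:i\in A\}$. Let $Z\subseteq[k]$ contain each index independently with probability $z$, independently of the reads. Define
$$f(t,z)=\mathbb E\,p\big(W_t+\mathbb F^Z\big).$$
This is the probability that a fresh read lies in $W_t+\mathbb F^Z$.

**Lemma 9.** For $0<t<t'$ and $0<z<1/3$,
$$3f(t,2z)\le f(t,3z)+3f(t',z)+\frac{3t}{t'-t}.$$

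*Proof.* Assign each index independently to $A$, $B$ or $C$ with probability $z$ each, and otherwise to none of them. Write $U_A=W_t+\mathbb F^A$, $U_{AB}=W_t+\mathbb F^{A\cup B}$, and so on. Put $U=U_{AB}\cap U_{AC}$.

The space $U_{ABC}$ contains $U_{AB}\cup U_{AC}\cup U_{BC}$. Bonferroni's inequality and symmetry therefore give
$$f(t,3z)\ge3f(t,2z)-3\,\mathbb E\,p(U).\tag{9}$$

We have $U_A\subseteq U$ and $U_{AB}+U_{AC}=U_{ABC}$. Thus
$$\begin{aligned}\dim U&=\dim U_{AB}+\dim U_{AC}-\dim U_{ABC}\\&\le(\dim U_A+|B|)+(\dim W_t+|A|+|C|)-(|A|+|B|+|C|)\\&=\dim U_A+\dim W_t .\end{aligned}$$

Now keep $U$ fixed and continue reading. As $x$ runs from $t$ to $t'$, the dimension of $U\cap(W_x+\mathbb F^A)$ starts at $\dim U_A$. So it increases at most $\dim W_t$ times, and $\mathbb E\dim W_t\le kt$.

This dimension increases whenever a read falls in $U\setminus(W_x+\mathbb F^A)$. Such reads arrive at rate $k\,p(U\setminus(W_x+\mathbb F^A))$, which is nonincreasing in $x$. Hence
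$$k\,(t'-t)\ \mathbb E\,p\big(U\setminus(W_{t'}+\mathbb F^A)\big)\le kt .$$
It follows that $\mathbb E\,p(U)\le f(t',z)+t/(t'-t)$. Substitute this into (9). ∎

**Proof of Theorem 3.** Consider the rank with extra singletons added, a quantity also used in [6]:
$$R(t,b)=\frac1k\,\rho\Big(tk\,p+b\sum_i\delta_{e_i}\Big),\qquad t,b\ge0 .$$
By Lemma 5, $R$ is concave, and both of its partial derivatives lie in $[0,1]$. Moreover,
$$R(0,b)=1-e^{-b},\qquad \partial_tR(t,b)=1-f(t,1-e^{-b}),\qquad\int_0^\infty\partial_bR(t,0)\,dt=\frac{T_{\rm ave}}k .$$

Suppose the theorem is false. By Theorem 1, there is then a sequence of schemes, over arbitrary fields and of arbitrary dimensions, with $T_{\rm ave}/k\to\pi/4$. Index their functions by $n$, and put
$$r_n(t)=R_n(t,0),\qquad g_n(t)=r_n(t)-t\,r_n'(t),\qquad u_n(t)=\partial_bR_n(t,0).$$
Then $0\le g_n,u_n\le1$, and (3) holds for $r_n$ and $g_n$. The tangent plane at $(t,0)$ is
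$$L_{n,t}(x,b)=g_n(t)+x\,r_n'(t)+b\,u_n(t)\ \ge\ R_n(x,b).$$

*Step 1: the tangent planes converge.* Let $\alpha=4/\pi$, and define
$$\Delta_n(t)=(L_{n,t}-R_n)(0,\alpha t^2)=g_n(t)+\alpha t^2u_n(t)-\big(1-e^{-\alpha t^2}\big)\ge0 .$$
Since $\int_0^\infty(1-e^{-\alpha t^2})\,t^{-2}\,dt=\sqrt{\pi\alpha}=2$, inequality (3) gives
$$\int_0^\infty\frac{\Delta_n(t)}{t^2}\,dt\le\alpha\,\frac{T_{\rm ave}}k-1\longrightarrow0 .$$
Pass to a subsequence along which $\Delta_n(t)\to0$ for almost every $t>0$. Fix such a $t$, and put $\beta=\alpha t^2$.

The lines $b\mapsto g_n(t)+b\,u_n(t)$ have bounded coefficients and lie above $1-e^{-b}$ on $[0,\infty)$. Every subsequential limit of these lines touches that curve at $b=\beta$, so it is the tangent there. Hence
$$u_n(t)\to e^{-\beta},\qquad g_n(t)\to\varphi(\beta):=1-(1+\beta)e^{-\beta}.$$
By (3), dominated convergence and integration by parts,
$$r_n'(t)=\int_t^\infty\frac{g_n(x)}{x^2}\,dx-\frac{g_n(t)}t\ \longrightarrow\ \int_t^\infty\frac{d\varphi(\alpha x^2)}{x}=\int_\beta^\infty\sqrt{\alpha y}\,e^{-y}\,dy=:H(\beta).$$
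Note that $H(0)=1$. We conclude that $L_{n,t}$ converges to
$$P_\beta(x,b)=\varphi(\beta)+x\,H(\beta)+b\,e^{-\beta}.$$

*Step 2: the rank functions converge.* The function $L_{n,t}-R_n$ is convex and nonnegative. It vanishes at $(t,0)$ and equals $\Delta_n(t)$ at $(0,\beta)$. Therefore $R_n\to P_\beta$ on the segment joining these two points. That segment has equation
$$b+x\sqrt{\alpha\beta}=\beta .$$

For each $(x,b)$ in the open quadrant, this equation has a unique positive solution $\beta(x,b)$. The solution is smooth, and it tends to $b$ as $x\downarrow0$. Define
$$R^*(x,b)=P_{\beta(x,b)}(x,b).$$
We have shown that $R_n\to R^*$ on a dense subset of the open quadrant. The $R_n$ are uniformly Lipschitz and $R^*$ is continuous, so the convergence holds throughout the open quadrant.

The derivative $\partial_\beta P_\beta(x,b)=e^{-\beta}(\beta-x\sqrt{\alpha\beta}-b)$ vanishes at $\beta=\beta(x,b)$. Hence $\partial_xR^*=H(\beta(x,b))$. Derivatives of concave functions converge wherever their pointwise limit is differentiable. So, for $x>0$ and $0<z<1$,
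$$f_n(x,z)\longrightarrow1-H\big(\beta(x,-\ln(1-z))\big).$$
As $x\downarrow0$, the right side tends to
$$\Omega(z)=\int_0^{-\ln(1-z)}\sqrt{\alpha y}\,e^{-y}\,dy .$$
This function satisfies $\Omega(z)\sim\frac23\sqrt\alpha\,z^{3/2}$ as $z\downarrow0$.

*Step 3: contradiction.* In Lemma 9, let $n\to\infty$, then $t\downarrow0$, and then $t'\downarrow0$. This gives
$$3\,\Omega(2z)\le\Omega(3z)+3\,\Omega(z).$$
Divide by $\Omega(z)$ and let $z\downarrow0$. We get $6\sqrt2\le3\sqrt3+3$. This is false, since the left side exceeds $8.48$ and the right side is below $8.20$. ∎

## 6. The hyperbolic bound fails

**Proof of Theorem 4.** Let $k=s_1+s_2$. In each $F_j$, choose $M+1$ vectors in general position, the first $s_j$ being the standard basis of $F_j$. This is possible, after a change of basis, whenever $|\mathbb F|>M\ge\max(s_1,s_2)$. Give the first $M$ vectors rate $1/M$ each, and call the last one $w_j$. Give the vector $w_1+w_2$ a rational rate $\varepsilon>0$.

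The total rate is $2+\varepsilon$. By repeating columns, this scheme is realized by uniform sampling from a systematic generator matrix.

Let $N_j(t)$ count the distinct entries among the first $M$ in $F_j$ that have been read by time $t$. File 1 is recovered if $N_1(t)\ge s_1$. It is also recovered if $N_1(t)=s_1-1$, $N_2(t)\ge s_2$, and $w_1+w_2$ has been read. Hence
$$\mathbb ET_1\le\sum_{i=0}^{s_1-1}\frac M{M-i}-\int_0^\infty(1-e^{-\varepsilon t})\Pr\big(N_1(t)=s_1-1\big)\Pr\big(N_2(t)\ge s_2\big)\,dt .$$

As $M\to\infty$, each $N_j(t)$ converges in law to $\operatorname{Poi}(t)$. Apply Fatou's lemma, expand in $\varepsilon$, and use $t\Pr(\operatorname{Poi}(t)=s_1-1)=s_1\Pr(\operatorname{Poi}(t)=s_1)$. This gives
$$\limsup_{M\to\infty}\mathbb ET_1\le s_1\big(1-\varepsilon\theta_1+O(\varepsilon^2)\big),$$
where
$$\theta_1=\int_0^\infty\Pr(\operatorname{Poi}(t)=s_1)\Pr(\operatorname{Poi}(t)\ge s_2)\,dt .$$

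Consider two independent rate-one Poisson processes. Then $\theta_1$ is the probability that the second has at least $s_2$ arrivals before the $(s_1+1)$-th arrival of the first. Equivalently, at most $s_1$ of the first $k$ arrivals belong to the first process. Thus
$$\theta_1=\Pr\big(\operatorname{Bin}(k,\tfrac12)\le s_1\big).$$
The same argument for file 2 gives $\theta_2=\Pr(\operatorname{Bin}(k,\frac12)\ge s_1)$. So $\theta_1+\theta_2=1+\binom k{s_1}2^{-k}$.

By (2),
$$\liminf_{M\to\infty}\Big(\frac{s_1}{\mathbb E\tau_1}+\frac{s_2}{\mathbb E\tau_2}\Big)\ge\frac{2+\varepsilon(\theta_1+\theta_2)-O(\varepsilon^2)}{2+\varepsilon}=1+\varepsilon\binom k{s_1}2^{-k-1}-O(\varepsilon^2).$$
Choose $\varepsilon$ small, and then $M$ large. ∎

## 7. What remains open

Theorems 1 and 2 determine the optimal constant for $\sum_i1/\mathbb E\tau_i$ exactly. For $T_{\max}/k$, Theorem 3 and [5] place the asymptotic optimum strictly above $\pi/4=0.78539\ldots$ and at most about $0.7869$. We do not determine its exact value, and our proof gives no explicit $\delta$.

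All results here concern the standard model, in which a read is one linear combination of the information symbols. Whether nonlinear codes, or codes that split symbols into smaller pieces, can exceed $4/\pi$ is not settled here.
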